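\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem{crllry}[thrm]{Corollary}
\newtheorem*{rmk}{Remark}
\newtheorem*{qstn}{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\rz}[1]{\|#1\|_{\mathbb{R}/\mathbb{Z}}}

\begin{document}
\title[Simultaneous small fractional parts]{A short proof of Maynard's theorem on simultaneous small fractional parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Maynard proved that any $k$ real polynomials of degree at most $d$ without constant term are simultaneously within $O_{d,k}(x^{-c_d/k})$ of integers at some positive integer $n<x$. We give a short proof of the general form of his theorem, using no geometry of numbers and no induction on $k$. Combined with an exponential sum estimate of Baker, the same argument allows any $c_d<1/(2d(d+2))$ when $d\ge 6$.
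\end{abstract}
\maketitle

\section{Introduction}

This paper concerns a classical problem in Diophantine approximation.
\begin{qstn}
Suppose that $f_1,\dots,f_k\in\R[X]$ have degree at most $d$ and vanish at $0$. How far must one search for a positive integer $n$ at which every $f_i(n)$ is within a prescribed distance of an integer?
\end{qstn}
Write $\rz{y}$ for the distance from $y$ to $\Z$. One looks for bounds
\begin{equation}\label{eq:Shape}
\min_{1\le n<x}\max_{i\le k}\rz{f_i(n)}\ll_{d,k}x^{-\sigma}
\end{equation}
which are uniform in the coefficients. For $k=1$ and $d\ge8$, Baker \cite{Baker} obtained every $\sigma<1/(2d(d-1))$, and a recent preprint of Hu \cite{Hu} removes the factor $2$. For large $k$, the lattice method of Schmidt \cite{Schmidt} leads to exponents of order $1/k^2$; see \cite{BakerBook} and \cite[Appendix A]{GreenTao}. Croot, Lyall and Rice \cite{CLR} found a purely combinatorial approach, with weaker bounds. In the other direction, linear polynomials already show that $\sigma$ cannot exceed $1/k$.

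Maynard \cite[Theorem 1.1]{Maynard} showed that $1/k$ is the correct order. Our purpose is to give a simpler proof of his result.

\begin{thrm}[Maynard]\label{thrm:Main}
For positive integers $d$ and $k$ there are constants $C_d>2$ and $C_{d,k}>2$, depending only on their subscripts, with the following property. Suppose that $f_1,\dots,f_k\in\R[X]$ have degree at most $d$ and vanish at $0$, and that $\epsilon_1,\dots,\epsilon_k\in(0,1/100]$ have product $\Delta$. Whenever $x>C_{d,k}$ and $\Delta^{-1}\le x^{1/C_d}$, some positive integer $n<x$ satisfies
\[
\rz{f_i(n)}\le\epsilon_i\qquad(1\le i\le k).
\]
\end{thrm}

The case of equal $\epsilon_i$ reads as follows.

\begin{crllry}
The bound \eqref{eq:Shape} holds for $x\ge2$ with $\sigma=c_d/k$, where $c_d=1/C_d$.
\end{crllry}

Maynard's proof, like Schmidt's, is an induction on $k$. If there is no solution, he finds many approximate rational relations among the $f_i$, and shows by a study of greatest common divisors that many of them share a denominator. He then extracts an almost orthogonal family of relations by lattice reduction, and uses it to build a smaller system of polynomials. Lau \cite{Lau} followed the same route to obtain any $C_d>10.5\,d(d-1)$ for $d\ge2$. We know of no other proof of the full theorem. (By the pigeonhole principle, the special case $f_i=\alpha_iX^d$ would also follow from the power saving for sets without $d$th power differences announced in \cite{OpenAI}.)

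In our proof no smaller system is constructed. We choose one arithmetic progression by maximizing an explicit quantity, and the circle method then finds a solution in that progression. The only results we assume are Weyl's inequality, Dirichlet's approximation theorem and the divisor bound. If we also allow a result from \cite{Baker}, the same argument improves Lau's exponent.

\begin{thrm}\label{thrm:Explicit}
If $d\ge6$, then Theorem \ref{thrm:Main} holds with any $C_d>2d(d+2)$, the constant $C_{d,k}$ depending also on this choice.
\end{thrm}

\section{Outline}

Take $f_i(n)=\alpha_in^2$ as a model, and put $\theta(\bh)=h_1\alpha_1+\dots+h_k\alpha_k$. We detect solutions with a trigonometric polynomial whose coefficients $w(\bh)$ are non-negative and supported on a box with about $\Delta^{-1}$ points. We therefore need a lower bound for
\[
\sum_{\bh}w(\bh)\,\frac1x\sum_{n<x}e(\theta(\bh)n^2).
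\]
Let $\Gamma$ be the set of $\bh$ with $\rz{\theta(\bh)}\le1/(8x^2)$. Non-zero elements of $\Gamma$ obstruct equidistribution, but their contribution to this sum is positive. So we keep them, and regard the whole weight $w(\Gamma)$ as the main term. If $\theta(\bh)$ is not close to a fraction with denominator at most $Q$, then the average over $n$ is at most $Q^{-c}$. It is thus enough to arrange three things, where $\delta=c/3$ and $T$ is a tiny power of $x$.
\begin{enumerate}
\item Each denominator $q\le Q$ carries weight $O(Q^\delta w(\Gamma))$.
\item Denominators up to $T$ make no negative contribution.
\item At most $Q^\delta x^{o(1)}$ denominators $q\le Q$ occur.
\end{enumerate}

If (1) fails, then restricting $n$ to the multiples of $q$ in a shorter interval moves the offending frequencies into $\Gamma$. This multiplies $w(\Gamma)$ by at least $Q^\delta$, and divides the number of available $n$ by $O(Q)$. Since $w(\Gamma)$ can only grow by a factor of about $\Delta^{-1}$ in all, the total cost is about $\Delta^{-1/\delta}$, however many steps are taken. This is why the exponent does not depend on $k$.

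For (2) we measure $\Gamma$ with a second weight $v$, spread over a box $T$ times wider. It is almost invariant under translation by $\bh,2\bh,\dots,T\bh$ for any $\bh$ in the original box. If $\theta(\bh)$ is very near a reduced fraction with denominator $q\in[2,T]$, then $\Gamma,\Gamma+\bh,\dots,\Gamma+(q-1)\bh$ are disjoint, and restricting $n$ as before moves all of them into $\Gamma$. So $v(\Gamma)$ grows by a factor of nearly $q$, and again the total cost is $\Delta^{-O(1/\delta)}$. We obtain (1) and (2) together, without iterating, by maximizing $N^\delta w(\Gamma)v(\Gamma)$ over progressions, where $N$ is the length.

Statement (3) holds on every long progression. From any $r$ fractions one can form a small integer combination whose denominator almost determines all $r$ original denominators. For suitable $r$ this combination is determined by the corresponding combination of frequencies, for which there are only about $\Delta^{-1}$ possibilities. So there are at most about $\Delta^{-1/r}$ denominators.

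\section{Acknowledgements}

Several ideas used here come from earlier work. That few denominators can occur, because sums of frequencies stay in a small box while sums of fractions spread out, is the central idea of \cite{Maynard}. The count which ends Section \ref{sec:Denominators} is modelled on \cite[Lemma 7.2]{Maynard}, and Lau \cite{Lau} saw the advantage of treating all $d$ coefficients together. What we add there is the use of variable integer coefficients, which replaces \cite[Lemma 7.1]{Maynard} by a union bound. Related properties of sums of fractions appear in \cite{PSS} and \cite{BloomMaynard}. The choice of an extremal progression is a form of the density increment method of Roth and S\'ark\"ozy \cite{Sarkozy}, and non-negative Fourier weights are used in \cite{Schmidt} and \cite{GreenTao}. Proposition \ref{prpstn:Weyl} and its proof are standard (compare \cite[Lemma 6.2]{Maynard}).

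\section{Notation}

We write $e(y)=e^{2\pi iy}$ and $\bff=(f_1,\dots,f_k)$, and sums over $n$ run over positive integers. For a real polynomial $g=\sum_{j=1}^dg_jX^j$ and a real number $N>0$, put
\[
\|g\|_N=\sum_{j=1}^dN^j\rz{g_j}.
\]
This is even and subadditive in $g$, and $\rz{g(n)}\le\|g\|_N$ for integers $1\le n\le N$. For a function $w$ on $\Z^k$ and a set $E\subseteq\Z^k$ we write $w(E)=\sum_{\bh\in E}w(\bh)$.

We take $x$ to be sufficiently large, and $o(1)$ refers to $x\to\infty$. All such statements, and all implied constants, may depend on $d$, $k$ and the constants $c,A,C,\eta$ below, but never on the $f_i$ or the $\epsilon_i$.

\section{The main argument}\label{sec:Main}

We state three propositions and deduce Theorem \ref{thrm:Main} from them. The first is the inverse form of Weyl's inequality.

\begin{prpstn}[Large sums give rational approximations]\label{prpstn:Weyl}
There is a constant $c\in(0,1/4]$, depending only on $d$, with the following property. Let $\eta>0$, let $N$ be large in terms of $d$ and $\eta$, and let $N^\eta\le Q\le N$. If $g=\sum_{j=1}^dg_jX^j\in\R[X]$ satisfies
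\[
\Bigl|\sum_{n<N}e(g(n))\Bigr|\ge NQ^{-c},
\]
then $\|qg\|_N\le Q$ for some positive integer $q\le Q$.
\end{prpstn}

Put $\delta=c/3$. Fix constants $A\ge16$ and $C>A/c$, and assume that $\Delta^{-1}\le x^{1/C}$. For Theorem \ref{thrm:Main} one may take $A=16$ and $C_d=C=17/c$; other values are needed only for Theorem \ref{thrm:Explicit}. Let $\eta=(c/A-1/C)/(2k)>0$, and let $T$ and $Z$ be the powers of $2$ with
\[
x^\eta\le T<2x^\eta,\qquad x^{1/A}/2<Z\le x^{1/A}.
\]
Put $H_i=\lceil1/\epsilon_i\rceil$ and $s=\lceil\log x\rceil$. We use the norm $|\bh|=\max_i|h_i|/(sH_i)$ and the box $\cB=\{\bh\in\Z^k:|\bh|\le1\}$. For each positive integer $R$ there are at most $R^k\#\cB$ integer vectors with $|\bh|\le R$. Since $\#\cB\le(5s)^k\Delta^{-1}$, our choice of $\eta$ gives
\begin{equation}\label{eq:Box}
T^k\#\cB=o(Z^c).
\end{equation}

Define $\phi$ and $w$ by
\[
\phi(\mathbf{y})=\prod_{i=1}^k\Bigl|\frac1{H_i}\sum_{a=1}^{H_i}e(ay_i)\Bigr|^{2s}=\sum_{\bh\in\Z^k}w(\bh)e(\bh\cdot\mathbf{y}).
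\]
Then $w$ is non-negative, is supported on $\cB$, and has total mass $\phi(\mathbf{0})=1$. As $\phi\ge0$, the largest value of $w$ is $w(\mathbf{0})$, so $w(\mathbf{0})\ge1/\#\cB$. The sum over $a$ has modulus at most $1/(2\rz{y_i})$, and hence
\begin{equation}\label{eq:Detect}
\phi(\mathbf{y})\le4^{-s}\le1/x\qquad\text{if $\rz{y_i}>\epsilon_i$ for some $i$.}
\end{equation}

We shall look for a solution in a progression $\{mn:1\le n<N\}$. Given $m$ and $N$, write
\[
[\bh]=\|\bh\cdot\bff(mX)\|_N\qquad(\bh\in\Z^k),
\]
which is even and subadditive in $\bh$. For integers $1\le q\le Q$ define
\begin{gather*}
\Gamma=\{\bh\in\Z^k:[\bh]\le1/8\},\qquad \cM(q,Q)=\{\bh\in\Z^k:[q\bh]\le Q\},\\
\cM(Q)=\cB\cap\bigcup_{q\le Q}\cM(q,Q).
\end{gather*}

\begin{prpstn}[A good progression]\label{prpstn:Progression}
There are a positive integer $m$ and a real number $N\ge Z^{A-6}$, with $mN\le x$, such that:
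\begin{enumerate}
\item $w(\cM(q,Q))\le(8Q)^\delta w(\Gamma)$ for all integers $1\le q\le Q$;
\item $[\bh]\le1/4$ for all $\bh\in\cM(T)$.
\end{enumerate}
\end{prpstn}

\begin{prpstn}[Few denominators]\label{prpstn:Denominators}
If $N\ge Z^{10}$ and $2\le Q\le Z$, then $\cM(Q)$ is covered by at most $Q^\delta x^{o(1)}$ of the sets $\cM(q,Q)$ with $q\le Q$, uniformly in $m$, $N$ and $Q$.
\end{prpstn}

\begin{proof}[Proof of Theorem \ref{thrm:Main} assuming the propositions]
Take $m$ and $N$ from Proposition \ref{prpstn:Progression}. We have
\begin{equation}\label{eq:Fourier}
\frac1N\sum_{n<N}\phi(\bff(mn))=\sum_{\bh\in\cB}w(\bh)S(\bh),\qquad S(\bh)=\frac1N\operatorname{Re}\sum_{n<N}e(\bh\cdot\bff(mn)).
\end{equation}
Recall that $\rz{\bh\cdot\bff(mn)}\le[\bh]$ for $n<N$. Thus $S(\bh)\ge0$ on $\cM(T)$, by Proposition \ref{prpstn:Progression}(2), and $S(\bh)\ge1/2$ on its subset $\Gamma\cap\cB$. So $\cM(T)$ contributes at least $w(\Gamma)/2$ to \eqref{eq:Fourier}.

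For $T\le Q\le Z$, Proposition \ref{prpstn:Weyl} gives $|S(\bh)|\le Q^{-c}$ on $\cB\setminus\cM(Q)$, while Propositions \ref{prpstn:Progression}(1) and \ref{prpstn:Denominators} give $w(\cM(Q))\le Q^{2\delta}x^{o(1)}w(\Gamma)$. The contribution of $\cB\setminus\cM(T)$ is therefore at most
\[
\sum_{Q=T,2T,4T,\dots,Z/2}Q^{-c}\,w(\cM(2Q))+Z^{-c}\le T^{-\delta}x^{o(1)}w(\Gamma)+Z^{-c}
\]
in absolute value. This is $o(w(\Gamma))$, by \eqref{eq:Box} and the bound $w(\Gamma)\ge w(\mathbf{0})\ge1/\#\cB$.

It follows that \eqref{eq:Fourier} is at least $w(\Gamma)/3\ge Z^{-c}>1/x$, so $\phi(\bff(mn))>1/x$ for some $n<N$. By \eqref{eq:Detect}, the positive integer $mn<x$ has the required property.
\end{proof}

\section{An extremal choice and Proposition \ref{prpstn:Progression}}

\begin{proof}[Proof of Proposition \ref{prpstn:Progression}]
Let $v(\bh)=(3/4)^{|\bh|/T}$. By the triangle inequality,
\begin{equation}\label{eq:Shift}
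v(E+\bh)\ge\tfrac34v(E)\qquad\text{whenever $E\subseteq\Z^k$ and $|\bh|\le T$.}
\end{equation}
By \eqref{eq:Box}, we also have $v(\Z^k)\le\sum_{j\ge1}(3/4)^{j-1}(jT)^k\#\cB\le Z^c$.

For integers $1\le m\le\ell$, let $\Gamma_{m,\ell}$ be the set $\Gamma$ associated with $m$ and $N=x/\ell$. Choose $(m,\ell)$ to maximize
\[
\ell^{-\delta}\,w(\Gamma_{m,\ell})\,v(\Gamma_{m,\ell}).
\]
This quantity is always at most $\ell^{-\delta}Z^c$, and at $(1,1)$ it is at least $w(\mathbf{0})\ge Z^{-c}$. So the maximum is attained, with $\ell\le Z^{2c/\delta}=Z^6$. Then $N=x/\ell$ satisfies $N\ge Z^{A-6}$ and $mN\le x$.

(1) Let $1\le q\le Q$. For any $g=\sum_{j=1}^dg_jX^j$ we have
\[
\|g(qX)\|_{N/(8Q)}\le\sum_{j=1}^d\frac{N^jq^{j-1}}{(8Q)^j}\rz{qg_j}\le\frac{\|qg\|_N}{8Q}.
\]
This gives the second of the inclusions $\Gamma\subseteq\cM(q,Q)\subseteq\Gamma_{qm,8Q\ell}$, and the first follows from subadditivity. By maximality,
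\begin{equation}\label{eq:Extremal}
\frac{w(\cM(q,Q))}{w(\Gamma)}\cdot\frac{v(\cM(q,Q))}{v(\Gamma)}\le(8Q)^\delta.
\end{equation}
Both ratios are at least $1$, so each is at most $(8Q)^\delta$.

(2) Suppose that $\bh\in\cM(T)$ and $[\bh]>1/4$. Let $t\le T$ be the largest integer such that $[j\bh]>1/4$ for all $1\le j<t$, so that $t\ge2$. There is a positive integer $q\le t$ with $[q\bh]\le t$: if $t=T$ this holds because $\bh\in\cM(T)$, and otherwise we can take $q=t$.

The sets $\Gamma+j\bh$ with $0\le j<t$ are disjoint, since $[\,\cdot\,]\le1/4$ on $\Gamma-\Gamma$. They all lie in $\cM(q,t^2)$, since for $\bh'\in\Gamma$ we have
\[
[q(\bh'+j\bh)]\le q/8+jt\le t^2.
\]
Hence \eqref{eq:Shift} and \eqref{eq:Extremal} give
\[
\frac{3t}4\le\frac{v(\cM(q,t^2))}{v(\Gamma)}\le(8t^2)^\delta\le t^{5\delta}\le t^{1/2},
\]
which is false for $t\ge2$.
\end{proof}

\section{Counting denominators and Proposition \ref{prpstn:Denominators}}\label{sec:Denominators}

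By the \emph{denominator} of a point of $\Q^d$ we mean its order in $\Q^d/\Z^d$. Let $\tau$ be the largest number of divisors of any positive integer up to $x$. The divisor bound states that $\tau=x^{o(1)}$.

\begin{lmm}[A combination with little cancellation]\label{lmm:Combination}
Let $\rho_1,\dots,\rho_r\in\Q^d$ have denominators $q_1,\dots,q_r$, where $q_1\cdots q_r\le x$. Then there are $t_1,\dots,t_r\in\{0,\dots,\tau\}$ such that the denominator $u$ of $\sum_it_i\rho_i$ satisfies $q_i/\gcd(q_i,u)\le\tau$ for every $i$.
\end{lmm}

\begin{proof}
Choose the $t_i$ independently and uniformly at random, and put $\rho=\sum_it_i\rho_i$. Its denominator divides $q_1\cdots q_r$. Call a divisor $u$ of $q_1\cdots q_r$ bad if $q_i/\gcd(q_i,u)>\tau$ for some $i$. In that case $u\rho_i$ has denominator greater than $\tau$, so once the other coefficients are fixed, at most one value of $t_i$ gives $u\rho\in\Z^d$. There are at most $\tau$ bad divisors, so the denominator of $\rho$ is bad with probability at most $\tau/(\tau+1)<1$.
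\end{proof}

\begin{proof}[Proof of Proposition \ref{prpstn:Denominators}]
Let $\theta(\bh)\in\R^d$ be the vector of coefficients of $\bh\cdot\bff(mX)$, which is linear in $\bh$. To each $\bh\in\cM(Q)$ attach the least positive integer $q$ with $[q\bh]\le Q$. It suffices to bound the size of the set $\cD\subseteq[1,Q]$ of integers which arise in this way.

For each $q\in\cD$ fix one such vector $\bh_q$, and let $\rho_q=\mathbf{a}/q$, where $\mathbf{a}$ is obtained by rounding each coordinate of $q\theta(\bh_q)$ to a nearest integer. Then
\[
\|\theta(\bh_q)-\rho_q\|_\infty\le Q/N\le Z^{-9}.
\]
The denominator of $\rho_q$ is exactly $q$, as cancelling a common factor of $q$ and $\mathbf{a}$ would contradict the minimality of $q$.

Let $r$ be the least integer with $Q^r\ge Z^3$. Then $r\ll\log x$ and $Q^r\le Z^4$, and \eqref{eq:Box} gives $\#\cB\le Z^c\le Q^{\delta r}$. For each tuple $(q_1,\dots,q_r)\in\cD^r$, apply Lemma \ref{lmm:Combination} to $\rho_{q_1},\dots,\rho_{q_r}$, and put
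\[
\bh=\sum_{i=1}^rt_i\bh_{q_i},\qquad\rho=\sum_{i=1}^rt_i\rho_{q_i}.
\]
Then $|\bh|\le r\tau$, the denominator $u$ of $\rho$ is at most $Z^4$, and
\[
\|\theta(\bh)-\rho\|_\infty\le r\tau Z^{-9}<Z^{-8}/2.
\]
Distinct rational points with denominators at most $Z^4$ are at least $Z^{-8}$ apart, so $\bh$ determines $\rho$, and hence $u$. Each $q_i$ is a divisor of $u$ times a positive integer at most $\tau$, so at most $\tau^{2r}$ tuples give the same $\bh$. Therefore
\[
(\#\cD)^r\le\tau^{2r}(r\tau)^k\#\cB\le\tau^{2r}(r\tau)^kQ^{\delta r},
\]
and taking $r$th roots gives $\#\cD\le Q^\delta x^{o(1)}$.
\end{proof}

\section{Weyl's inequality and Proposition \ref{prpstn:Weyl}}

To keep the paper self-contained, we derive Proposition \ref{prpstn:Weyl} from the textbook form of Weyl's inequality \cite[Lemma 2.4]{Vaughan}. (The case $j=1$ is the bound for a geometric series.)

\begin{lmm}[Weyl's inequality]\label{lmm:Weyl}
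Let $j\ge1$, and let $p\in\R[X]$ be $\alpha X^j$ plus terms of lower degree. If $|\alpha-a/b|\le b^{-2}$ for coprime integers $a$ and $b\ge1$, then for every $\kappa>0$
\[
\sum_{n\le L}e(p(n))\ll_{j,\kappa}L^{1+\kappa}\Bigl(\frac1b+\frac1L+\frac b{L^j}\Bigr)^{2^{1-j}}.
\]
\end{lmm}

\begin{proof}[Proof of Proposition \ref{prpstn:Weyl}]
Define $K_d=0$ and $K_{j-1}=d(K_j+2)+2^d+1$. Put $c=1/(3K_0)$ and $M=Q^c$, so that $M\ge N^{c\eta}$ and $M^{K_0}\le N^{1/3}$. We show for $j=d,d-1,\dots,0$ that there is a positive integer $q$ with
\begin{equation}\label{eq:Induct}
q\le M^{K_j},\qquad\rz{qg_i}\le M^{K_j}N^{-i}\quad(j<i\le d).
\end{equation}
For $j=d$ take $q=1$. The case $j=0$ proves the proposition, since $dM^{K_0}\le Q$.

Suppose that \eqref{eq:Induct} holds for some $j\ge1$, and put $R=M^{K_j}$ and $P=M^{2^d}$. Partition the integers in $[1,N)$ into progressions with common difference $q$ and lengths $L\asymp N/(RM^2)$. Note that $L\ge P$. If $n$ and $n'$ lie in the same progression, then $n^i-n'^i$ is $q$ times an integer of size $O(LN^{i-1})$. So $\sum_{i>j}g_in^i$ varies by $O(M^{-2})$ modulo $1$ on each progression. By the pigeonhole principle, one of them, say $\{n_0+qn:1\le n\le L\}$, satisfies
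\[
\Bigl|\sum_{n\le L}e\Bigl(\sum_{i\le j}g_i(n_0+qn)^i\Bigr)\Bigr|\ge\frac L{2M}.
\]
The coefficient of $n^j$ here is $\alpha=q^jg_j$. By Dirichlet's theorem there are coprime $a,b$ with $1\le b\le L^j/P$ and $|b\alpha-a|\le P/L^j$. If $b>P$, then Lemma \ref{lmm:Weyl} with $\kappa=c\eta/2$ bounds the sum by $O(L^{1+\kappa}M^{-2})=O(LM^{-3/2})$, a contradiction. Hence $b\le P$. The integer $q'=bq^j\le PR^d$ now satisfies
\[
\rz{q'g_j}\ll P(RM^2)^dN^{-j},\qquad\rz{q'g_i}\le PR^dN^{-i}\quad(i>j),
\]
which gives \eqref{eq:Induct} for $j-1$.
\end{proof}

This completes the proof of Theorem \ref{thrm:Main}.

\section{Dependence on the degree and Theorem \ref{thrm:Explicit}}

The following is \cite[Theorem 4]{Baker}. It rests on the sharp form of Vinogradov's mean value theorem, and is used only in this section.

\begin{lmm}[Baker]\label{lmm:Baker}
Let $d\ge3$, let $\kappa>0$ be small, and let $L$ be an integer which is large in terms of $d$ and $\kappa$. Suppose that $g=\sum_{j=1}^dg_jX^j\in\R[X]$ satisfies $|\sum_{n\le L}e(g(n))|\ge L/M$, where $1\le M<L^{1/(2d(d-1))-\kappa}$. Then there is a positive integer $q\le L^\kappa M^d$ with $\rz{qg_j}\le L^{\kappa-j}M^d$ for $1\le j\le d$.
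\end{lmm}

\begin{proof}[Proof of Theorem \ref{thrm:Explicit}]
Let $A=2d+4\ge16$. Given $C>2d(d+2)=Ad$, choose $c\in(A/C,1/d)$. The proofs of Propositions \ref{prpstn:Progression} and \ref{prpstn:Denominators} apply to any $c\in(0,1/4]$, and Section \ref{sec:Main} uses Proposition \ref{prpstn:Weyl} only for $T\le Q\le Z$, with $Z^{A-6}\le N\le x$. So it suffices to check that proposition, with our new value of $c$, in the range
\[
N^\eta\le Q\le N^{1/(A-6)}=N^{1/(2d-2)}.
\]
Take $L=\lceil N\rceil-1$ and $M=Q^c$. Since $c<1/d$, Lemma \ref{lmm:Baker} applies for all sufficiently small $\kappa$, and gives a positive integer $q$ such that $q$ and $\|qg\|_N$ are both $O(N^\kappa Q^{cd})$. If $\kappa<\eta(1-cd)$, then both are at most $Q$ for large $N$.
\end{proof}

\begin{rmk}
Theorem 1.3 of the preprint \cite{Hu} gives Lemma \ref{lmm:Baker} with $d(d-1)$ in place of $2d(d-1)$. With that input we may take $A=d+5$ for $d\ge11$, and so any $C_d>d(d+5)$.
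\end{rmk}

\end{document}
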